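\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathcal{C}}
\newcommand{\MIS}{\textsc{Max Induced $\Pi$-Subgraph}}
\newcommand{\sta}[2]{\par\medskip\noindent(#1) \emph{#2}\par\medskip}

\title{Three-path-configurations and the cost of logarithmic width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs with no induced three-path-configuration have logarithmic treewidth when
their clique number is bounded, and logarithmic tree-independence number in
general. Many problems that are polynomial on chordal graphs can therefore be
solved on these graphs in time $n^{O(\log n)}$. We prove that this running time
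is optimal. Assuming the Exponential Time Hypothesis, the complexity of
\textsc{Feedback Vertex Set} and of \textsc{Odd Cycle Transversal} on this class
is $n^{\Theta(\log n)}$, so neither problem is polynomial and neither is
\textsf{NP}-hard.

The lower bound applies to finding a largest induced subgraph with any hereditary
property that is determined by blocks, allows an edge, and forbids some complete
graph. We also obtain the tight bound $n^{\Theta(\log n)}$ on (even hole,
pyramid)-free graphs for finding a largest $q$-colorable induced subgraph, for
each $q\geq 4$. Finally, we show that the degree of the known polynomial-time
algorithms for bounded clique number has to grow with the clique number.
\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges, and logarithms are to base
two. We identify an induced subgraph with its vertex set. For $X\subseteq V(G)$,
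the set $N_G(X)$ consists of the vertices outside $X$ that have a neighbor in $X$.
A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. A
\emph{hole} is an induced cycle on four or more vertices, and $\omega(G)$ is the
size of a largest clique of $G$. We write $[N]=\{1,\dots,N\}$. In running times,
$n$ is the number of vertices of the input graph.

A \emph{tree decomposition} of $G$ assigns a set of vertices, called a \emph{bag},
to each node of a tree. Each edge of $G$ must lie inside a bag, and the bags that
contain any given vertex must form a non-empty subtree. The \emph{treewidth} of
$G$ is the least $k$ for which $G$ has a tree decomposition whose bags have at
most $k+1$ vertices. The \emph{tree-independence number} \cite{DMS,Yolov} is the
least $k$ for which $G$ has a tree decomposition in which no bag contains a stable
set of more than $k$ vertices.

The following graphs are each formed from three paths, every two of which together
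induce a hole. In a \emph{theta}, the paths are internally disjoint and join the
same two vertices, called the \emph{ends} of the theta. In a \emph{pyramid}, they
join one vertex to the three vertices of a triangle. In a \emph{prism}, they are
disjoint and join two disjoint triangles. A \emph{pinched prism} is like a prism,
except that one path has length zero, so the triangles share a vertex. We call all
of these \emph{three-path-configurations}. As in \cite{ACHS}, $\C$ denotes the
class of graphs with no induced three-path-configuration, and $\C_t$ denotes the
class of $K_t$-free graphs in $\C$. Thetas, prisms and pinched prisms contain even
holes, so every (even hole, pyramid)-free graph is in $\C$.

Sintiari and Trotignon \cite{ST} showed that (theta, triangle)-free graphs can
have treewidth $\Omega(\log n)$, by constructing their \emph{layered wheels}.
Abrishami, Chudnovsky, Hajebi and Spirkl proved the matching upper bound in a more
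general form.

\begin{theorem}[\cite{ACHS}]\label{logtw}
For each fixed $t$, the graphs in $\C_t$ have treewidth $O(\log n)$.
\end{theorem}

They deduced that a problem solvable in time single-exponential in the treewidth
is polynomial on $\C_t$. Examples are \textsc{Dominating Set} and, by \cite{BCKN},
\textsc{Feedback Vertex Set}. The degree of the polynomial depends on $t$.

Later work removed the bound on the clique number. The tree-independence number
was shown to be polylogarithmic in $\C$ \cite{TINII} and in even-hole-free graphs
\cite{TINIV}. Chudnovsky, Codsi, E S, Lokshtanov and Maier recently found the
right order of growth in $\C$.

\begin{theorem}[\cite{TINVIII}]\label{logalpha}
The graphs in $\C$ have tree-independence number $O(\log n)$.
\end{theorem}

Lokshtanov, Pilipczuk and Rz\k{a}\.zewski \cite{LPR}, refining \cite{Lima}, showed
how to find a largest induced subgraph of bounded treewidth with a prescribed
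$\mathsf{CMSO}_2$ property in time $n^{O(k)}$, where $k$ is the tree-independence
number. So \textsc{Feedback Vertex Set} and its many relatives can be solved on
$\C$ in time $n^{O(\log n)}$. Layered wheels show that the logarithm in these
structural theorems is necessary. It does not follow that the logarithm is
necessary in the running time, and a quasi-polynomial algorithm is often a first
step towards a polynomial one.

\begin{question}\label{mainq}
Can these problems be solved in polynomial time on $\C$? Can they at least be
solved on $\C_t$ by polynomial-time algorithms whose degree does not depend on
$t$?
\end{question}

Gartland and Lokshtanov \cite{Gartland} conjectured that such problems are
polynomial in every class that excludes a planar induced minor. Bonnet and Chang
\cite{BC} disproved the conjecture by means of \textsf{NP}-hardness reductions.
That route is not available for Question~\ref{mainq}, since a problem with a
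quasi-polynomial algorithm is not expected to be \textsf{NP}-hard.

We answer both parts of Question~\ref{mainq} in the negative, under standard
assumptions. Say that a class $\Pi$ of graphs is a \emph{block class} if it
contains $K_1$, it is closed under taking induced subgraphs, and it contains every
graph whose blocks all belong to $\Pi$. Forests, bipartite graphs, $q$-colorable
graphs, $K_s$-free graphs, planar graphs and graphs of treewidth at most $r$ all
form block classes. The problem \MIS{} asks for a largest vertex set that induces
a member of $\Pi$. For forests it is equivalent to \textsc{Feedback Vertex Set},
and for bipartite graphs to \textsc{Odd Cycle Transversal}.

We write ETH for the Exponential Time Hypothesis. Call a problem
\emph{logarithmically hard} on a class $\mathcal{G}$ if the following three
statements hold for some $\delta>0$.
\begin{itemize}
\item Unless $\mathsf{FPT}=\mathsf{W}[1]$, it has no polynomial-time algorithm on
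$\mathcal{G}$.
\item Unless ETH fails, it has no $O(n^{\delta\log n})$-time algorithm on
$\mathcal{G}$.
\item Unless ETH fails, for every sufficiently large $t$ it has no
$O(n^{\delta\log t})$-time algorithm on the $K_t$-free graphs in $\mathcal{G}$.
\end{itemize}
Here is the main theorem.

\begin{theorem}\label{main}
Let $\Pi$ be a block class that contains $K_2$ but does not contain every complete
graph, and let $g\geq4$. Then \MIS{} is logarithmically hard on the graphs in $\C$
that have no hole of length less than $g$.
\end{theorem}

This matches the known upper bounds.

\begin{corollary}\label{fvs}
Assuming ETH, the time complexity of \textsc{Feedback Vertex Set} and of
\textsc{Odd Cycle Transversal} on $\C$ is $n^{\Theta(\log n)}$. In particular,
on $\C$ they are neither polynomial-time solvable nor \textsf{NP}-hard.
\end{corollary}

For some choices of $\Pi$ we can also forbid even holes. The problems in the next
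theorem are polynomial on chordal graphs \cite{YG} and quasi-polynomial on
even-hole-free graphs by \cite{TINIV}. The lower bound is again tight.

\begin{theorem}\label{ehf}
Let $\Pi$ be the class of $q$-colorable graphs for some $q\geq4$, or the class of
$K_s$-free graphs for some $s\geq4$. Then \MIS{} is logarithmically hard on (even
hole, pyramid)-free graphs.
\end{theorem}

For \textsc{Dominating Set}, the degree of the polynomial has to grow faster.

\begin{theorem}\label{dom}
Assuming ETH, there exists $\delta>0$ such that, for every sufficiently large $t$,
\textsc{Dominating Set} has no $O(n^{\delta t})$-time algorithm on the
even-hole-free graphs in $\C_t$.
\end{theorem}

We should state the limits of these results. We do not determine the complexity of
\textsc{Feedback Vertex Set} on even-hole-free graphs, and our method gives no
lower bound for \textsc{Stable Set}.

\subsection{Proof outline and organization}

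A layered wheel with $k$ layers has $2^{O(k)}$ vertices, and every two of its
layers are joined by an edge. Replace each vertex by a clique of size $N$, and
regard the choice of one vertex from that clique as the choice of a value in
$[N]$. By attaching simplicial vertices to an edge, we can forbid choosing both of
its ends. So each layer can store one value, and a constraint can be checked
between every two layers. When $k$ is about $\log N$, this encodes a problem that
needs time $N^{\Omega(\log N)}$ in a graph with $N^{O(1)}$ vertices. Theorem~\ref{ehf}
is proved in this way.

For \textsc{Feedback Vertex Set} the plan fails. The chosen vertices induce the
layered wheel itself, and they are required to induce a forest. Most of the
information must therefore pass between chosen vertices that are
\emph{non-adjacent}. We join consecutive cliques by half graphs, in which
non-adjacency expresses an inequality between two values. We also close each layer
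into a cycle, so that the inequalities force equality. The half graphs create many
new induced subgraphs, one for each way of deleting edges from the layers.
Theta-freeness is not usually preserved by deleting edges, and the main structural
step is to show that in this case it is.

Our host graph is a cyclic variant of the layered wheels of \cite{ST}. Cliques
with nested neighborhoods also appear in the rings of Boncompagni, Penev and
Vu\v{s}kovi\'c \cite{BPV}. Transmitting values through inequalities is an idea
from the grid tiling reductions of Marx and Sidiropoulos \cite{MS}, and attaching
forbidden subgraphs to edges is in the spirit of Lewis and Yannakakis \cite{LY}.

Section~\ref{sec:wheel} describes the host graph, and Section~\ref{sec:structure}
proves that it stays theta-free when edges of its layers are deleted.
Section~\ref{sec:constraints} sets up the reductions. Theorem~\ref{main} is proved
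in Section~\ref{sec:together}, and Theorems~\ref{ehf} and~\ref{dom} in
Section~\ref{sec:ehf}. Section~\ref{sec:alg} contains the matching upper bounds
and treats the remaining block classes.

\section{A layered wheel with optional edges}\label{sec:wheel}

Fix an even integer $g\geq4$ and an integer $k\geq1$. We define a graph
$H=H_{k,g}$ whose vertex set is partitioned into induced cycles $L_1,\dots,L_k$,
called \emph{layers}. Each layer has a fixed cyclic orientation, which we describe
as running from left to right. For a vertex $v$, we write $v^-$ and $v^+$ for its
left and right neighbors in its layer. Edges within a layer are \emph{horizontal},
and all other edges are \emph{vertical}. Each vertex will have at most one
neighbor in the layers before its own. This neighbor, when it exists, is its
\emph{anchor}, and a vertex that has an anchor is a \emph{spoke}.

The layer $L_1$ is a cycle of length $g$. A \emph{unit with anchor $a$} is a path
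on $g$ new vertices, whose leftmost vertex has anchor $a$ and whose other vertices
have no anchor. Suppose that $L_i$ has been built and $i<k$. For each $v\in L_i$,
form a path $B(v)$ by joining units end to end, as follows.
\begin{itemize}
\item If $v$ has no anchor, use three units, with anchors $v,v,v$.
\item If $v$ has anchor $a$, use nine units, with anchors
$v,v,v,a,a,a,v,v,v$ from left to right.
\end{itemize}
The cycle $L_{i+1}$ is obtained by joining the paths $B(v)$ end to end, in the
cyclic order of $L_i$.

The spokes of $B(v)$ are divided into one or three \emph{triples}, each consisting
of three consecutive spokes with the same anchor. The vertices of $B(v)$ are the
\emph{children} of $v$, and the words \emph{ancestor} and \emph{descendant} refer
to this relation. A \emph{lower neighbor} of $v$ is a vertex with anchor $v$.

Every layer has even length. Label the edges of each layer alternately
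\emph{fixed} and \emph{optional}. Thus each vertex is incident with exactly one
optional edge.

\begin{lemma}\label{basic}
The graph $H$ has the following properties.
\begin{enumerate}[(a)]
\item It has at most $(9g)^k$ vertices.
\item If $w$ has anchor $a$, then $a$ is an ancestor of $w$. Moreover, every
ancestor of $w$ in a layer after that of $a$ has anchor $a$.
\item Every vertex has a lower neighbor in each layer after its own.
\item Every cycle of $H$ has length at least $g$ and contains an optional edge.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|L_{i+1}|\leq 9g|L_i|$, which gives (a). The anchor of a child of $v$ is
either $v$ or the anchor of $v$, and (b) follows by induction. Every vertex
outside $L_k$ is the anchor of some of its children, and every spoke outside $L_k$
shares its anchor with three of its children. This gives (c).

For (d), let $C$ be a cycle and let $L_j$ be the last layer that it meets. No
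vertex has two anchors, so either $C=L_j$, or $C$ contains a path of $L_j$ between
two distinct spokes. In both cases $C$ contains $g$ consecutive edges of $L_j$.
\end{proof}

A \emph{column starting in $L_j$} is a set $F=\{f_j,\dots,f_k\}$ such that
$f_j\in L_j$ and $f_{l+1}$ is a child of $f_l$ for $j\leq l<k$. Let $F$ and $F'$
be columns starting at distinct vertices of $L_j$. For $j\leq l\leq k$, let $I_l$
be the path of $L_l$ that runs rightwards from $f_l$ to $f'_l$. The \emph{strip}
$S(F,F')$ is the union of the interiors of $I_j,\dots,I_k$. We call $I_j$ the
\emph{top} of the strip.

\begin{lemma}\label{strip}
Let $S=S(F,F')$ be a strip, and let $A$ be the set of anchors of the spokes in its
top. Then $N_H(S)\subseteq F\cup F'\cup A$.
\end{lemma}

\begin{proof}
Let $w\in S$. The vertices $w^-$ and $w^+$ lie in $S\cup F\cup F'$. The paths
$B(v)$ appear in the same cyclic order as the vertices $v$. So every descendant of
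$w$ lies in $S$, and every ancestor of $w$ in $L_j\cup\dots\cup L_k$ lies in
$S\cup F\cup F'$. By Lemma~\ref{basic}(b), the only neighbor of $w$ left to
consider is an anchor $a$ in a layer before $L_j$. In that case $w$ or one of its
ancestors lies in the top, and this vertex has anchor $a$, again by
Lemma~\ref{basic}(b).
\end{proof}

Let $v\in L_i$ with $i<k$. The descendants of $v$ in each later layer form a path.
Let $\lambda(v)$ consist of the leftmost lower neighbor of $v$ on each of these
paths, and let $\rho(v)$ consist of the rightmost ones. For $l>i$, the lower
neighbors of $v$ in $L_{l+1}$ are children of its lower neighbors in $L_l$, and
each of the latter has three such children. It follows that $\lambda(v)$ and
$\rho(v)$ are columns. They start at the first and the last spoke of $B(v)$,
respectively.

\section{Structural results}\label{sec:structure}

For a set $E$ of edges of $H$, we denote by $H-E$ the graph obtained by deleting
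them.

\begin{theorem}\label{thetafree}
For every set $E$ of horizontal edges, the graph $H-E$ is theta-free.
\end{theorem}

\begin{proof}
Suppose that $H-E$ has an induced theta $\Theta$ with ends $p$ and $q$. Choose the
names so that $p\in L_i$ and $q\in L_1\cup\dots\cup L_i$. We regard the three
paths of $\Theta$ as directed from $p$ to $q$. Note that every vertical edge of
$H$ between two vertices of $\Theta$ is an edge of $\Theta$.

If $i<k$, define the strips
\[
S_0=S(\lambda(p),\rho(p)),\qquad
S_-=S(\rho(p^-),\lambda(p)),\qquad
S_+=S(\rho(p),\lambda(p^+)).
\]
They lie in the layers after $L_i$, so none of them contains $q$.

Let $P$ be one of the three paths of $\Theta$. We say that $P$ is \emph{upward} if
its second vertex is the anchor of $p$. We say that $P$ is \emph{leftward} if
either its second vertex is $p^-$, or its second vertex is in $\lambda(p)$ and its
third vertex is in $S_-$. \emph{Rightward} paths are defined in the same way,
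using $p^+$, $\rho(p)$ and $S_+$. The argument below depends only on the order of
the spokes and the fact that no two spokes of a layer are adjacent, so it is
symmetric between left and right.

\sta{1}{Each path of $\Theta$ is upward, leftward or rightward.}

Let $P$ be such a path, with second vertex $u$ and third vertex $x$. We may assume
that $u$ is a lower neighbor of $p$. Then $i<k$ and
$u\in\lambda(p)\cup S_0\cup\rho(p)$. By Lemma~\ref{strip}, every vertex of
$N_H(S_0)$ is $p$, the anchor of $p$, or a lower neighbor of $p$. Since $P$ is an
induced path of $H-E$, the path $P\setminus\{p,u\}$ contains no vertex of these
three kinds. It does contain $q$, which is not in $S_0$. Hence
$P\setminus\{p,u\}$ is disjoint from $S_0\cup N_H(S_0)$.

Now $u$ is adjacent to $x$, so $u\notin S_0$, and by symmetry we may assume that
$u\in\lambda(p)$. The neighbors of $u$ other than $p$ are $u^-$, $u^+$ and some
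descendants of $u$. All of these lie in $S_-\cup\lambda(p)\cup S_0$. Therefore
$x\in S_-$, and $P$ is leftward. This proves (1).

\sta{2}{At most one path of $\Theta$ is leftward, and at most one is rightward.}

Suppose that $P$ and $P'$ are distinct leftward paths, with second vertices $u$
and $u'$. We may assume that $u$ is in an earlier layer than $u'$, because $p^-$
and the vertices of $\lambda(p)$ are all in different layers. So
$u'\in\lambda(p)$. Let $Q=P'\setminus\{p,u'\}$, and let $x$ be the first vertex of
$Q$. Then $Q$ is disjoint from $\lambda(p)\cup\{p\}$. Also $u\notin Q$, since $u$
is an internal vertex of $P$. We will show that $Q$ contains a lower neighbor of
$u$.

Assume first that $u=p^-$. The only anchors of spokes in the top of $S_-$ are $u$
and $p$. The path $Q$ starts in $S_-$ and ends outside it. By Lemma~\ref{strip},
it meets $\rho(u)\cup\lambda(p)\cup\{u,p\}$, and so it meets $\rho(u)$.

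Now assume that $u\in\lambda(p)$, say $u\in L_j$. Let $F$ be the part of
$\lambda(p)$ in the layers after $L_j$, and let $S'=S(\lambda(u),F)$. The top of
$S'$ runs from the first spoke of $B(u)$ to the fourth, so the anchors of its
spokes are $u$ and $p$. We have $u'\in F$. Since $x\in S_-$, either $x$ is the
left neighbor of $u'$, or $x$ is a descendant of $u'$ lying to the left of $F$. In
both cases $x\in S'$. As $q\notin S'$, Lemma~\ref{strip} shows that $Q$ meets
$\lambda(u)\cup F\cup\{u,p\}$, and so it meets $\lambda(u)$.

Thus $Q$ contains a lower neighbor of $u$. This vertex is in a layer after $L_i$,
so it is not $q$. We have found a vertical edge between the interiors of $P$ and
$P'$, which is impossible. This proves (2).
\medskip

At most one path is upward. So by (1) and (2) there is exactly one path of each
kind. In particular, $p$ has an anchor $a$, and $a$ is an internal vertex of the
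upward path. This conclusion applies to $q$ as well if $q\in L_i$.

\sta{3}{If $p'$ belongs to the triple containing $p$, and $p,p'$ are consecutive
spokes of this triple, then $q=p'$.}

By symmetry, assume that $p'$ is to the left of $p$. Both have anchor $a$. Choose
columns $F'$ and $F$, starting at $p'$ and $p$ respectively, all of whose vertices
have anchor $a$. Let $S''=S(F',F)$. By Lemma~\ref{strip},
$N_H(S'')\subseteq F'\cup F\cup\{a\}$.

Let $P$ be the leftward path. We claim that its second vertex is in $S''$. This is
clear if that vertex is $p^-$. Otherwise it belongs to $\lambda(p)$. The column
$\lambda(p)$ starts at the first spoke of $B(p)$, whereas $F$ passes through the
fourth, fifth or sixth. So $\lambda(p)\subseteq S''$, and the claim follows.

No internal vertex of $P$ is equal to $a$ or has anchor $a$, and $q\neq a$.
Consequently $q\in S''\cup F'\cup F$. By our choice of $p$, it follows that
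$q\in L_i$ and that $q$ lies in the top of $S''$. Since $q\in L_i$, it is a spoke.
The only spokes in the top of $S''$ are $p'$ and $p$. This proves (3).
\medskip

By (3), $p$ and $q$ are consecutive spokes of one triple. They lie in the same
layer, so we may exchange them if necessary and assume that $p$ is the middle
spoke of the triple. But now (3) says that $q$ is equal to each of the other two
spokes, a contradiction. This completes the proof of Theorem~\ref{thetafree}.
\end{proof}

Next we replace the vertices of $H$ by cliques. For an integer $N\geq1$, let $H^N$
be the graph with vertex set $V(H)\times[N]$ and the following edges, where
$X_v=\{v\}\times[N]$.
\begin{itemize}
\item Each set $X_v$ is a clique.
\item If $vw$ is a vertical edge or a fixed edge of $H$, then every vertex of
$X_v$ is adjacent to every vertex of $X_w$.
\item If $vv^+$ is an optional edge, then $(v,y)$ is adjacent to $(v^+,y')$ exactly
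when $y>y'$.
\end{itemize}

\begin{theorem}\label{blowup}
The graph $H^N$ belongs to $\C$, has no hole of length less than $g$, and
satisfies $\omega(H^N)\leq 2N$.
\end{theorem}

\begin{proof}
Let $J$ be an induced subgraph of $H^N$ that is a hole or a
three-path-configuration. Every edge of $J$ lies in a hole of $J$. So for any two
adjacent vertices of $J$, neither closed neighborhood contains the other. On the
other hand, each vertex $v$ of $H$ is incident with just one optional edge, so the
closed neighborhoods of the vertices of $X_v$ form a chain under inclusion. Hence
$J$ has at most one vertex in each set $X_v$.

It follows that $J$ is isomorphic to an induced subgraph of $H-E$, for some set
$E$ of optional edges. By Lemma~\ref{basic}(d), $J$ has no cycle of length less
than $g$. In particular it has no triangle, so it is a hole or a theta, and
Theorem~\ref{thetafree} rules out a theta. Finally, $H$ is triangle-free, so every
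clique of $H^N$ meets at most two of the sets $X_v$.
\end{proof}

\section{Encoding constraints}\label{sec:constraints}

A \emph{$(k,N)$-system} is a family of relations $R_{ij}\subseteq[N]\times[N]$, one
for each pair $1\leq i<j\leq k$. A \emph{solution} is a sequence $y_1,\dots,y_k$
in $[N]$ with $(y_i,y_j)\in R_{ij}$ for all $i<j$. We use two standard facts (see
\cite{book,IPZ}). First, \textsc{Clique} is $\mathsf{W}[1]$-hard when
parameterized by the size of the clique. Second, ETH implies that there exists
$\varepsilon>0$ such that $3$-colorability of $m$-vertex graphs cannot be decided
in time $O(2^{\varepsilon m})$.

\begin{lemma}\label{transfer}
Let $\Pi$ and $\mathcal{G}$ be classes of graphs and let $c\geq2$ be a constant.
Suppose that from a $(k,N)$-system one can compute, in time $(2^kN)^{O(1)}$, a
graph $G\in\mathcal{G}$ and an integer $h$ such that
\begin{itemize}
\item $|V(G)|\leq c^kN^2$ and $\omega(G)\leq\max(3N,c)$; and
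\item the system has a solution if and only if $G$ has an induced subgraph in
$\Pi$ with at least $h$ vertices.
\end{itemize}
Then \MIS{} is logarithmically hard on $\mathcal{G}$.
\end{lemma}

\begin{proof}
A graph on the vertex set $[N]$ has a clique of size $k$ exactly when the
$(k,N)$-system whose relations all equal its adjacency relation has a solution. So
a polynomial-time algorithm on $\mathcal{G}$ would solve \textsc{Clique} in time
$(2^kN)^{O(1)}$, which gives $\mathsf{FPT}=\mathsf{W}[1]$.

Now let $F$ be a graph with $m$ vertices, and let $1\leq b<m$. After adding
isolated vertices, partition $V(F)$ into $k=\lceil m/b\rceil$ groups of size $b$.
Put $N=3^b$, and identify $[N]$ with the set of maps from a group to $[3]$. Let
$R_{ij}$ consist of the pairs of maps that together properly color the union of
groups $i$ and $j$. This system has a solution if and only if $F$ is
$3$-colorable. Let $G$ be the graph computed from it, and let $n=|V(G)|$.

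Take $b=\lceil\sqrt m\rceil$. Then $G$ is built in time $2^{O(\sqrt m)}$, and
$\log n\leq c'\sqrt m$ for some constant $c'$. Thus
$n^{\delta\log n}\leq2^{\delta c'^2m}$. If $\delta<\varepsilon/c'^2$, an algorithm
with this running time contradicts ETH.

Finally, fix a large $t$, and take $b$ maximum with $3^{b+1}<t$. Then $G$ is
$K_t$-free and $b\geq\frac12\log t$. We have $n=O(c^{m/b})$, with an implied
constant that depends on $t$. So $n^{\delta\log t}=O(2^{2\delta m\log c})$.
Building $G$ takes time $2^{O(m/b)}$ up to a factor depending on $t$, and this is
$O(2^{\varepsilon m})$ when $t$ is large. If $\delta<\varepsilon/(2\log c)$, we
again contradict ETH.
\end{proof}

Let $G_0$ be a graph and let $D\subseteq E(G_0)$. We call the members of $D$
\emph{conflicts}. A set of vertices is \emph{conflict-free} if it does not contain
both ends of any conflict. For $r\geq1$, let $G_0(D,r)$ be obtained from $G_0$ by
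adding, for each $e\in D$, a clique $Z_e$ of $r$ new vertices, each adjacent to
both ends of $e$.

Every new vertex is simplicial, so it lies in no hole. Since each vertex of a
three-path-configuration lies in a hole, the holes and the induced
three-path-configurations of $G_0(D,r)$ are exactly those of $G_0$. Its clique
number is at most $\max(\omega(G_0),r+2)$.

\begin{lemma}\label{gadget}
Let $\Pi$ be a block class with $K_{r+1}\in\Pi$ and $K_{r+2}\notin\Pi$, where
$r\geq1$. Let $G=G_0(D,r)$.
\begin{enumerate}[(a)]
\item If $S\subseteq V(G_0)$ is conflict-free and induces a graph in $\Pi$, then
$G$ has an induced subgraph in $\Pi$ with $|S|+r|D|$ vertices.
\item If $G$ has an induced subgraph in $\Pi$ with at least $s+r|D|$ vertices,
then $G_0$ has a conflict-free set of size at least $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), add all the sets $Z_e$ to $S$. Each $Z_e$ has at most one neighbor in
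$S$. So every block of the resulting graph is a block of $G_0[S]$ or a complete
graph on at most $r+1$ vertices.

For (b), let $W$ induce such a subgraph, and let $d$ be the number of conflicts
with both ends in $W$. For each of these conflicts $e$, some vertex of $Z_e$ is
missing from $W$, because $K_{r+2}\notin\Pi$. Hence $|W\cap V(G_0)|\geq s+d$.
Removing one end of each of these $d$ conflicts from $W\cap V(G_0)$ leaves the
required set.
\end{proof}

\section{Putting the pieces together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $g$ is even. Let $r\geq1$ be maximum with $K_{r+1}\in\Pi$.
Since $K_2\in\Pi$, every forest is in $\Pi$.

Let a $(k,N)$-system be given. Put $H=H_{k,g}$ and $G_0=H^N$. Let $D$ consist of
the following edges of $G_0$:
\begin{itemize}
\item all edges inside the cliques $X_v$;
\item for each fixed edge $vw$, the edges $(v,y)(w,y')$ with $y\neq y'$;
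\item for each optional edge $vw$, all edges between $X_v$ and $X_w$; and
\item for each vertical edge $vw$ with $v\in L_i$, $w\in L_j$ and $i<j$, the edges
$(v,y)(w,y')$ with $(y,y')\notin R_{ij}$.
\end{itemize}

\sta{4}{If the system has a solution, then $G_0$ has a conflict-free set of size
$|V(H)|$ that induces a forest.}

Let $y_1,\dots,y_k$ be a solution, and let
$S=\{(v,y_i): i\in[k],\ v\in L_i\}$. The two vertices of $S$ that correspond to
the ends of an optional edge have the same second coordinate, so they are
non-adjacent. Thus $G_0[S]$ is isomorphic to the graph obtained from $H$ by
deleting all optional edges. This is a forest by Lemma~\ref{basic}(d). None of its
edges is a conflict, by the choice of $y_1,\dots,y_k$. This proves (4).

\sta{5}{If $G_0$ has a conflict-free set of size at least $|V(H)|$, then the
system has a solution.}

Such a set has exactly one vertex $(v,y(v))$ in each clique $X_v$. If $vv^+$ is
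fixed, then $y(v)=y(v^+)$. If $vv^+$ is optional, then $(v,y(v))$ and
$(v^+,y(v^+))$ must be non-adjacent, and so $y(v)\leq y(v^+)$. Therefore $y$ never
decreases as we travel rightwards around the cycle $L_i$, and so it takes a single
value $y_i$ on $L_i$. By Lemma~\ref{basic}(c), for all $i<j$ there is a vertical
edge between $L_i$ and $L_j$. It follows that $(y_i,y_j)\in R_{ij}$. This proves
(5).
\medskip

Let $G=G_0(D,r)$ and $h=|V(H)|+r|D|$. By (4), (5) and Lemma~\ref{gadget}, the
system has a solution if and only if $G$ has an induced subgraph in $\Pi$ with at
least $h$ vertices. By Theorem~\ref{blowup}, $G$ is in $\C$, has no hole of length
less than $g$, and has clique number at most $\max(2N,r+2)$. Since
$|E(H)|\leq2|V(H)|$, we have $|D|\leq3|V(H)|N^2$, and so
\[
|V(G)|\leq(3r+1)(9g)^kN^2 .
\]
The construction takes time $(2^kN)^{O(1)}$. Theorem~\ref{main} now follows from
Lemma~\ref{transfer}.
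\end{proof}

\section{Even-hole-free graphs}\label{sec:ehf}

The graphs of Section~\ref{sec:together} contain even holes, and there is a reason
for this. If an edge is the only chord of a cycle and splits that cycle into two
odd holes, then deleting the edge leaves an even hole. For the results of this
section we need no optional edges, and we can use the even-hole-free layered
wheels of Sintiari and Trotignon as they stand. The following theorem lists the
properties of their construction that we require.

\begin{theorem}[\cite{ST}]\label{STwheel}
For every $k$ one can construct, in time $2^{O(k)}$, an (even hole, pyramid,
$K_4$)-free graph $J_k$ together with a partition of its vertex set into induced
paths $P_1,\dots,P_k$, such that
\begin{itemize}
\item for all $i<j$ there is an edge between $P_i$ and $P_j$; and
\item every vertex of $P_j$ has at most two neighbors in
$P_1\cup\dots\cup P_{j-1}$.
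\end{itemize}
\end{theorem}

Coloring the paths in order, each from one end to the other, shows that $J_k$ is
$4$-colorable.

A \emph{clique blow-up} of $J_k$ is obtained by replacing each vertex $v$ by a
clique $X_v$, and each edge $vw$ by all edges between $X_v$ and $X_w$. No hole or
pyramid contains two vertices of one clique $X_v$. So every clique blow-up of
$J_k$ is (even hole, pyramid)-free.

\begin{proof}[Proof of Theorem~\ref{ehf}]
The class $\Pi$ is a block class that contains $J_k$ for every $k$. Let $r$ be
maximum with $K_{r+1}\in\Pi$. Given a $(k,N)$-system, let $G_0$ be the clique
blow-up of $J_k$ with $X_v=\{v\}\times[N]$. Then $\omega(G_0)\leq3N$. Let $D$
consist of the following edges:
\begin{itemize}
\item all edges inside the cliques $X_v$;
\item for each edge $vw$ of a path $P_i$, the edges $(v,y)(w,y')$ with $y\neq y'$;
and
\item for each edge $vw$ with $v\in P_i$, $w\in P_j$ and $i<j$, the edges
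$(v,y)(w,y')$ with $(y,y')\notin R_{ij}$.
\end{itemize}
A solution gives the conflict-free set $\{(v,y_i): i\in[k],\ v\in P_i\}$, which
induces a copy of $J_k$. Conversely, a conflict-free set of size at least
$|V(J_k)|$ has one vertex in each $X_v$. Its second coordinate is constant along
each path $P_i$, and these constants form a solution. The theorem follows by
applying Lemmas~\ref{gadget} and~\ref{transfer} with $G=G_0(D,r)$ and
$h=|V(J_k)|+r|D|$.
\end{proof}

A dominating set may use many vertices of one clique. This allows each path to
store a number of bits that is linear in the clique number.

\begin{proof}[Proof of Theorem~\ref{dom}]
Fix a large $t$, and let $b=\lfloor(t-1)/9\rfloor$. Let $F$ be a graph with $m$
vertices. After adding isolated vertices, partition $V(F)$ into
$k=\lceil m/b\rceil$ sets $U_1,\dots,U_k$ of size $b$. Let $G_0$ be the clique
blow-up of $J_k$ in which $X_v=\{v\}\times U_i\times[3]$ for $v\in P_i$. Let $D$
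consist of the edges $(v,x,\gamma)(w,x',\gamma')$ of $G_0$ such that either
\begin{itemize}
\item $x=x'$ and $\gamma\neq\gamma'$; or
\item $xx'\in E(F)$ and $\gamma=\gamma'$.
\end{itemize}

\sta{6}{$G_0$ has a conflict-free set of size at least $b|V(J_k)|$ if and only if
$F$ is $3$-colorable.}

A proper $3$-coloring $\gamma$ of $F$ gives the set of all vertices of the form
$(v,x,\gamma(x))$. Conversely, a conflict-free set of this size selects exactly
one color for each pair $(v,x)$ with $v\in P_i$ and $x\in U_i$. Since $P_i$ is
connected, this color depends only on $x$. Every two of the paths $P_i$ are joined
by an edge, and each $X_v$ is a clique, so adjacent vertices of $F$ receive
different colors. This proves (6).
\medskip

Let $G=G_0(D,1)$. It is (even hole, pyramid)-free, and $\omega(G)\leq9b<t$. Every
vertex of $G_0$ is an end of a conflict, so a subset of $V(G_0)$ that meets every
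conflict dominates $G$. Conversely, take a dominating set of $G$, and replace each
of its vertices that lies in a set $Z_e$ by an end of $e$. The result is a subset
of $V(G_0)$ that meets every conflict. By (6), $F$ is therefore $3$-colorable if
and only if $G$ has a dominating set of size at most $2b|V(J_k)|$.

There is an absolute constant $c$ such that $G$ has $n=O(2^{cm/t})$ vertices and
can be built in time $O(2^{cm/t})$, with implied constants that depend on $t$. An
$O(n^{\delta t})$-time algorithm with $\delta<\varepsilon/c$ would thus contradict
ETH for every $t>c/\varepsilon$.
\end{proof}

\section{Algorithmic consequences}\label{sec:alg}

We first check that Theorems~\ref{main} and~\ref{ehf} are tight for the standard
choices of $\Pi$. This is a routine consequence of known results.

\begin{theorem}\label{upper}
Let $\Pi$ be the class of graphs of treewidth at most $r$, the class of
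$q$-colorable graphs, or the class of $K_s$-free graphs, where $r$, $q$ or $s$ is
fixed. Then \MIS{} can be solved on $\C$ in time $n^{O(\log n)}$.
\end{theorem}

\begin{proof}
Dallard, Fomin, Golovach, Korhonen and Milani\v{c} \cite{DFGKM} give an algorithm
that runs in time $2^{O(k^2)}n^{O(k)}$ on a graph of tree-independence number at
most $k$. It returns a tree decomposition in which no bag contains a stable set of
more than $8k$ vertices. By Theorem~\ref{logalpha}, we may apply it with
$k=O(\log n)$.

For bounded treewidth, the result now follows from \cite{LPR}. For the other two
classes, every feasible solution has bounded chromatic number. For $K_s$-free
solutions this holds because (theta, $K_s$)-free graphs have bounded degeneracy
\cite{ACHS}. So a feasible solution meets each bag in $O(\log n)$ vertices, and
there are $n^{O(\log n)}$ possibilities for this intersection together with a
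$q$-coloring of it. Every clique, and in particular every edge, lies in a bag.
Hence the usual dynamic programming over these intersections solves the problem.
\end{proof}

Corollary~\ref{fvs} follows from Theorems~\ref{main} and~\ref{upper}, applied to
forests and to bipartite graphs. Indeed, if either problem were \textsf{NP}-hard
on $\C$, then $3$-colorability could be decided in quasi-polynomial time, contrary
to ETH.

We finish with the block classes that Theorem~\ref{main} does not cover.

\begin{theorem}\label{classification}
Let $\Pi$ be a block class. Then one of the following holds.
\begin{enumerate}[(i)]
\item $\C\subseteq\Pi$, and \MIS{} is trivial on $\C$.
\item $\Pi$ is the class of edgeless graphs, and the problem is \textsc{Stable
Set}.
\item $\Pi$ contains $K_2$ but not every complete graph, and the problem is
logarithmically hard on $\C$.
\item $\Pi$ contains every complete graph but not every graph in $\C$, and the
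problem is \textsf{NP}-hard on $\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorem~\ref{main}, only the hardness in (iv) needs proof. Choose
$B\in\C\setminus\Pi$ with as few vertices as possible. Edgeless graphs are in
$\Pi$, so $B$ has an edge $bb'$. Given a graph $F$, start with the complete graph
on $V(F)$. For each edge $uu'$ of $F$, add a copy of $B$ and identify $b,b'$ with
$u,u'$. Call the resulting graph $G$. No three-path-configuration has a clique
cutset, so $G\in\C$.

If we delete a vertex cover of $F$ from $G$, then each remaining block is complete
or is a proper induced subgraph of $B$. So the remaining graph is in $\Pi$.
Conversely, a set whose deletion leaves a graph in $\Pi$ meets every copy of $B$.
Replace each of its vertices outside $V(F)$ by an end of the corresponding edge of
$F$. This gives a vertex cover of $F$ that is no larger. So \textsc{Vertex Cover}
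reduces to \MIS{} on $\C$.
\end{proof}

Thus, unless $\mathsf{FPT}=\mathsf{W}[1]$, \textsc{Stable Set} is the only
non-trivial problem in this family that can be polynomial on $\C$. For
even-hole-free graphs, our results leave the following question unanswered.

\begin{question}
Can \textsc{Feedback Vertex Set} be solved in polynomial time on even-hole-free
graphs?
\end{question}

\end{document}
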